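# Optimal Two-Photon CNOT Gate in the Coincidence Basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe a passive linear optical CNOT gate that uses two photons and succeeds in the coincidence basis with probability 1/8. It exceeds the 1/9 limit for fixed output modes by accepting coincidences at two pairs of output ports, and it needs no feed-forward. We prove that 1/8 is optimal for any number of ports, and find the exact optimum for every two-photon controlled-phase gate. A related $n$-photon Toffoli gate succeeds with probability $\tfrac12(1+4^{1/n})^{-n}$. This is optimal among networks that mix only the logical-1 rails.

## I. Introduction

Many photonic logic experiments keep only the runs in which every output qubit delivers a photon. The standard entangling gate in this coincidence basis is the CNOT of Ralph, Langford, Bell and White [1] and of Hofmann and Takeuchi [2]. It needs no ancillary photons and succeeds with probability 1/9. Kieling, O'Brien and Eisert [3] showed that this is optimal when each qubit must leave through one prescribed pair of modes. They also found the corresponding optimum for any controlled phase, which was later realised [4].

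For the ancilla-free Toffoli gate, Fiurášek's 1/133 [5] was raised to 1/72 [6] and then to about 1/57 [3]. De Gliniasty *et al.* [7] extended the last design to $n$ qubits, where its success probability falls as $4^{-n}$. Higher values are possible with more photons. One ancillary photon and feed-forward give 1/4 for the CNOT [8,9]. Two ancillary photons give 2.7% for the Toffoli gate [10], or 1/30 with feed-forward [9].

The idea of collecting light from several output ports appears in Refs. [11,12]. The closest work is that of Liu, Wei and Kwek [12], who quote 1/8 for an ancilla-free CNOT and 1/64 for a Toffoli gate. Their CNOT sends the same two photons through two post-selected stages, and drops the failure terms of the first stage before applying the second. This requires a nondestructive photon-number measurement between the stages. Without it the dropped terms produce coincidences: composing the mode transformations in their Eq. (16) changes the two amplitudes $\pm1/8$ for control value 1 into $(\sqrt2\pm1)/8$. The gates considered here involve no intermediate measurement.

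In this paper we determine how much additional ports can help a passive network. Section II constructs the gates. Section III proves matching upper bounds, for all two-photon networks and for a restricted class when $n\ge3$. Section IV treats imperfect components, and Section V concludes.

## II. The Gate

Each of $n$ input qubits is one photon in two rails, $a_{j0}$ and $a_{j1}$. All other inputs are in the vacuum. We aim to implement

$$U=I+z\,|1\dots1\rangle\langle1\dots1|,\qquad z=e^{i\varphi}-1,\qquad w=|z|=2\sin\frac\varphi2, \tag{1}$$

with $0<\varphi\le\pi$. For $\varphi=\pi$, Hadamard rotations of the target turn $U$ into the CNOT or Toffoli gate.

A *port* is a pair of output modes, and different ports are disjoint. Omitting vacuum terms, the Heisenberg equations for port $k$ are given by a $2\times2n$ matrix $L_k$ acting on the input rails. A finite collection of ports can be built from beamsplitters and phase shifters if and only if

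$$\sum_kL_k^\dagger L_k\le I, \tag{2}$$

since this is the condition for the stacked matrix to be a block of a unitary [13].

Selecting one photon in each of $n$ distinct ports gives an operator $K$ on the qubits. Its entries are permanents of submatrices of the stacked matrix. We call the set of ports *accepted* if, for some ordering of them,

$$K=c\,(V_1\otimes\dots\otimes V_n)\,U,$$

with $c\ne0$ and unitary $V_j$. The success probability $p$ is the sum of $|c|^2$ over accepted sets. Our upper bounds allow the corrections $V_j$ to depend on the whole set. Our constructions need only fixed optics in each port.

*The CNOT gate.* Write $c_0,c_1$ for the control rails and $t_0,t_1$ for the target rails. Divide each rail at a beamsplitter into a weak part of intensity 1/4 and a strong part of intensity 3/4. Mix the strong parts of $c_1$ and $t_1$ at a beamsplitter of reflectivity 1/3, and do the same with $c_0$ and $t_0$. With suitable fixed phases, the eight outputs of these six beamsplitters are

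$$\begin{aligned}
c^A_0&=\tfrac12c_0, & c^B_0&=\tfrac12(c_0+\sqrt2\,t_0),\\
c^A_1&=\tfrac12(c_1+\sqrt2\,t_1), & c^B_1&=-\tfrac12c_1,\\
t^A_0&=\tfrac12t_0, & t^B_0&=\tfrac12(t_0-\sqrt2\,c_0),\\
t^A_1&=\tfrac12(t_1-\sqrt2\,c_1),\qquad & t^B_1&=-\tfrac12t_1 .
\end{aligned} \tag{3}$$

The photons can reach the ports $(c^A,t^A)$ directly, with amplitude 1/4. For the input $|11\rangle$ they can also exchange places, with amplitude $-1/2$. At $(c^B,t^B)$ the exchange occurs for $|00\rangle$ instead. The input $\alpha|00\rangle+\beta|01\rangle+\gamma|10\rangle+\delta|11\rangle$ therefore becomes

$$\begin{aligned}
&\tfrac14\big(\alpha|00\rangle+\beta|01\rangle+\gamma|10\rangle-\delta|11\rangle\big)_A\\
-\,&\tfrac14\big(\alpha|00\rangle+\beta|01\rangle+\gamma|10\rangle-\delta|11\rangle\big)_B+\dots,
\end{aligned} \tag{4}$$

where the omitted terms give a coincidence in neither pair. Both pairs carry the same gate, so

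$$p=\tfrac1{16}+\tfrac1{16}=\tfrac18 .$$

The gate of Ref. [1] discards two thirds of the light in its non-interfering rails in order to balance the amplitudes. Here the surplus light drives a second copy of the gate.

*Other phases.* Define

$$m=1+w,\qquad g=\sqrt{w(2-w)},\qquad N=m+g. \tag{5}$$

Choose $\rho$ with $\rho^2=z$ and $\mathrm{Re}\,\rho\ge0$. Since $\mathrm{Re}\,z=-w^2/2$, we have $2\,\mathrm{Re}\,\rho=g$. The gate of Ref. [3] multiplies the 0-rails by $\sqrt x$ and applies $\sqrt x\,M$ to the 1-rails, where

$$M=\begin{pmatrix}1&\rho\\ \rho&1\end{pmatrix},\qquad M^\dagger M=\begin{pmatrix}m&g\\ g&m\end{pmatrix}.$$

This gives $K=xU$. Equation (2) permits three arrangements.

1. One copy can be used, with $x=1/N$. This is the fixed-port optimum of Ref. [3].
2. A second copy can apply $M$ to the 0-rails instead, with $x=1/(N+1)$ for both. Its operator $x\,\mathrm{diag}(e^{i\varphi},1,1,1)$ equals $xU$ up to fixed local phases.
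3. A second copy can act on the same rails with $\rho$ replaced by $-\rho$. The off-diagonal terms in Eq. (2) cancel, allowing $x=1/(2m)$.

We can therefore reach

$$p_2(\varphi)=\max\left\{\frac1{N^2},\ \frac2{(N+1)^2},\ \frac1{2m^2}\right\}. \tag{6}$$

The second entry is the largest for $\varphi\ge\pi/3$. The third is the largest for $\varphi_0\le\varphi\le\pi/3$, where $\varphi_0\approx0.113$ is the smaller solution of $N=\sqrt2\,m$. The fixed-port optimum is thus exceeded for every $\varphi>\varphi_0$. Table I gives examples.

*More qubits.* Let $\rho^n=z$, $r=|\rho|=w^{1/n}$ and $q=1/(1+r^2)$. Give qubit $j$ two ports, labelled $\pm$, with modes

$$a^\pm_{j0}=\sqrt{q/2}\;a_{j0},\qquad a^\pm_{j1}=\sqrt{q/2}\,\big(a_{j1}\pm\rho\,a_{j+1,1}\big), \tag{7}$$

where $j$ is taken modulo $n$. This is Fiurášek's ring [5], with its second layer of beamsplitters made 50:50 and both of their outputs kept. The left side of Eq. (2) is diagonal, with entries $q$ and 1, so the network exists.

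Select one port for each qubit. Either every photon stays with its own qubit, or every photon moves one step around the ring. The second alternative requires the input $|1\dots1\rangle$. Hence

$$K=(q/2)^{n/2}\big(I\pm z\,|1\dots1\rangle\langle1\dots1|\big),$$

where the sign is the product of the port labels. Accepting the $2^{n-1}$ choices with positive product gives

$$p_n(\varphi)=\frac1{2\,(1+w^{2/n})^n}\qquad(n\ge3). \tag{8}$$

For the three-qubit Toffoli gate this is about 1/34.6. For $\varphi=\pi$ and large $n$ it is asymptotic to $2^{-n-2}$. Table II compares it with the fixed-port gates of Refs. [3,7].

## III. Optimal Operation

### A. Two photons

We show that **every two-photon network satisfies $p\le p_2(\varphi)$**. In particular, the optimal CNOT probability is exactly 1/8. Ports that belong to no accepted pair may be dropped.

*Accepted pairs.* Write $L_k=(C_k\ \ T_k)$, where the $2\times2$ blocks act on the control and target rails. Let $(k,l)$ be accepted, and absorb its corrections into $L_k$ and $L_l$. For all single-qubit states $\psi,\zeta$,

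$$c\,U(\psi\otimes\zeta)=C_k\psi\otimes T_l\zeta+T_k\zeta\otimes C_l\psi. \tag{9}$$

The solutions have the two-mode core described in Ref. [3]. We derive this form, since we need to know how one port can pair with several others.

Regard each term as a matrix whose row index is (output $k$, control input) and whose column index is (output $l$, target input). The left side has rank two, because $U=|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes Z_\varphi$ with $Z_\varphi=\mathrm{diag}(1,e^{i\varphi})$. The direct term has rank at most one. The exchange term has rank $(\mathrm{rank}\,T_k)(\mathrm{rank}\,C_l)$, which must therefore lie between one and three. So one of $T_k,C_l$ has rank one, and by symmetry we take it to be $T_k$.

Choose a nonzero $\zeta$ in the kernel of $T_k$. Putting $\psi=|0\rangle$ and $|1\rangle$ in Eq. (9) shows that $Z_\varphi\zeta\propto\zeta$. Thus $\zeta\propto|1-b\rangle$ for some bit $b$, and $C_k\propto Z_\varphi^{1-b}$.

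Next project output $k$ onto a nonzero vector $\chi$ orthogonal to the range of $T_k$. This gives

$$c\,\big(\chi_0^*\langle0|\otimes I+\chi_1^*\langle1|\otimes Z_\varphi\big)=\langle\chi|C_k\otimes T_l .$$

Since $I$ and $Z_\varphi$ are independent, $\chi\propto|1-a\rangle$ for some bit $a$, and $T_l\propto Z_\varphi^{1-a}$. It follows that $T_k\propto|a\rangle\langle b|$. The direct term is diagonal, so the exchange term is diagonal too. This forces $C_l\propto|b\rangle\langle a|$.

Each port therefore has exactly one invertible block, which is a multiple of a unitary. Rotate the port so that this block is a positive multiple of $I$. The rotation does not depend on the partner port, and it affects neither Eq. (2) nor acceptance. We obtain

$$L_k=\sqrt q\,\big(I\quad\rho|a\rangle\langle b|\big),\qquad L_l=\sqrt{q'}\,\big(\rho'|b\rangle\langle a|\quad I\big), \tag{10}$$

and $K=\sqrt{qq'}\,(I+\rho\rho'|ab\rangle\langle ab|)$. Comparing the ratio of diagonal entries $K_{00}K_{11}/(K_{01}K_{10})$ with that of $U$ gives $\rho\rho'=z$ if $a=b$, and $\rho\rho'=z^*$ otherwise.

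*Groups of ports.* Either port of an accepted pair determines the whole label $h=(a,b,\rho,\rho')$. The ports thus fall into disjoint groups, and accepted pairs lie within a group. Let $q_h$ and $q_h'$ be the total weights of the two kinds of port in group $h$. Then

$$p=\sum_hx_h^2,\qquad x_h=\sqrt{q_hq_h'}.$$

Call the rails $(c_a,t_b)$ the *core* of the group. The group's contribution to Eq. (2) is the direct sum of $\mathrm{diag}(q_h,q_h')$ on the other two rails and, on its core,

$$G_h=M_h^\dagger M_h,\qquad M_h=\begin{pmatrix}\sqrt{q_h}&\sqrt{q_h}\,\rho\\ \sqrt{q_h'}\,\rho'&\sqrt{q_h'}\end{pmatrix}.$$

The arithmetic–geometric mean inequality and a direct calculation give

$$\mathrm{Tr}\,G_h\ge2mx_h,\qquad\det G_h=\Delta x_h^2,\qquad\Delta=|1-z|^2=m^2-g^2. \tag{11}$$

Let group 1 have the largest $x_h$. Call a group *inner* if it has the same core as group 1, and *outer* otherwise. Restrict Eq. (2) to that core. Each outer group contributes a diagonal matrix no smaller than $\mathrm{diag}(q_h,q_h')$, so

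$$\sum_{\rm inner}G_h\le\mathrm{diag}(d,d'),\qquad d=1-\sum_{\rm outer}q_h,\quad d'=1-\sum_{\rm outer}q_h'.$$

Both $d$ and $d'$ are positive. With $X=\sum_{\rm outer}x_h$, we have $\sqrt{dd'}\le(d+d')/2\le1-X$.

Put $y_h=x_h/(1-X)$ for every group. Multiplying each inner $M_h$ on the right by $\mathrm{diag}(d,d')^{-1/2}$ preserves its form and the product $\rho\rho'$, and divides $x_h$ by $\sqrt{dd'}$. We then shrink the inner $G_h$ by the common factor $\sqrt{dd'}/(1-X)\le1$. The resulting matrices $\tilde G_h$ obey Eq. (11) with $y_h$ in place of $x_h$, and

$$\sum_{\rm inner}\tilde G_h\le I. \tag{12}$$

*Inner groups.* Let $y=y_1$, and let $Y$ be the sum of the remaining inner $y_h$. The trace of Eq. (12) gives $y+Y\le1/m$. By Minkowski's determinant inequality [14], $\sqrt{\det}$ is superadditive on positive semidefinite $2\times2$ matrices. Hence

$$\Delta Y^2\le\det(I-\tilde G_1)\le1-2my+\Delta y^2=(1-Ny)\big(1-(m-g)y\big).$$

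Together with $y\le1/m$, this implies $y\le1/N$. The sum of the inner $y_h^2$ is at most $y(y+Y)$, and also at most $y^2+Y^2$. It is therefore bounded by

$$s(y)=\begin{cases}y/m,&0\le y\le1/(2m),\\[2pt] 2y^2+(1-2my)/\Delta,\quad&1/(2m)\le y\le1/N.\end{cases} \tag{13}$$

Note that $s(1/(2m))=1/(2m^2)$ and $s(1/N)=1/N^2$.

*Outer groups.* Since $1/(1-X)=1+\sum_{\rm outer}y_h$,

$$p\le\frac{s(y)+\sum_{\rm outer}y_h^2}{\big(1+\sum_{\rm outer}y_h\big)^2},\qquad0\le y_h\le y.$$

As a function of one outer variable $t=y_h$, the right side has the form $(\alpha+t^2)/(\beta+t)^2$ with $\beta>0$. Its derivative has the sign of $\beta t-\alpha$, so its maximum lies at $t=0$ or $t=y$. Thus, for some integer $\ell\ge0$,

$$p\le\frac{s(y)+\ell y^2}{(1+\ell y)^2}.$$

Substitute $v=y/(1+\ell y)$. On the first branch of Eq. (13) the bound is $v/m+\ell(1-1/m)v^2$, which is increasing. On the second branch it is

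$$(\ell+2)v^2+(1-\ell v)\big(1-(2m+\ell)v\big)/\Delta,$$

which is convex. The maximum therefore lies at $y=1/N$ or $y=1/(2m)$, and

$$p\le\max\left\{\max_{j\ge1}\frac j{(j+N-1)^2},\ \max_{j\ge2}\frac j{(j+2w)^2}\right\}, \tag{14}$$

with $j$ an integer.

For $j\ge3$, the inequality $j/(j+\beta)^2\le2/(2+\beta)^2$ is equivalent to $\beta^2\le2j$. It therefore holds whenever $0\le\beta\le\sqrt6$. Since $(w-1)^2+g^2=1$, we have $N-1=w+g\le1+\sqrt2<\sqrt6$. So the first maximum in Eq. (14) is $1/N^2$ or $2/(N+1)^2$.

If $w\le1$, the second maximum is attained at $j=2$ and equals $1/(2m^2)$. If $w>1$, then $2w>N-1$ and the second maximum is below the first. This proves $p\le p_2(\varphi)$.

### B. Three or more photons

For $n\ge3$ we consider networks that mix only the 1-rails. Precisely, the 0-mode of each port $k$ receives light from a single rail $a_{i(k)0}$, and its 1-mode receives an arbitrary combination of the 1-rails. This class contains Eq. (7) and the gates of Refs. [3,5,7].

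We show that **every such network satisfies $p\le p_n(\varphi)$, provided $w\ge3^{-n/2}$**. The condition holds for every Toffoli gate.

*Accepted sets.* In this class $K$ preserves the number of logical ones. The input $|0\dots0\rangle$ then shows that the ports of an accepted set have distinct indices $i(k)$, and that the corrections are diagonal. The inputs with a single 1 show that port $k$ carries output qubit $i=i(k)$. They also show that $a_{i0}$ and $a_{i1}$ enter that port with amplitudes of equal modulus.

Choose the phases in each port so that both amplitudes equal $\sqrt{q_k}$. An accepted set then has $K=(\prod_k\sqrt{q_k})\,U$. Write its 1-rail matrix as $\mathrm{diag}(\sqrt{q_k})(I+R)$, where $R$ has zero diagonal.

The principal permanent of $I+R$ on an index set $J$ is the sum of the principal permanents of $R$ on all subsets of $J$. It must equal 1 for every proper $J$, and $1+z$ for the full set. By induction, all nonempty proper principal permanents of $R$ vanish, and $\mathrm{per}\,R=z$.

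The directed graph of nonzero entries of $R$ thus contains a cycle. A shortest cycle has no chords, so its principal permanent is a single nonzero product. It must therefore pass through all $n$ vertices, and $R$ has no other nonzero entries.

Hence every useful port has 1-mode $\sqrt{q_k}\,(a_{i1}+\rho_ka_{j1})$ for a single $j\ne i$. A set is accepted exactly when its arrows $i\to j$ form an $n$-cycle and $\prod_k\rho_k=z$. Merge ports with equal $(i,j,\rho)$ by adding their weights, which changes neither $p$ nor Eq. (2). Now any $n-1$ ports of an accepted set determine the remaining one.

*An inequality for one port.* Set

$$r=w^{1/n},\qquad\epsilon=\frac{r^2-1}{r^2+1},\qquad\tau=\frac{2r}{1+r^2}=\sqrt{1-\epsilon^2}.$$

Our assumptions give $1/3\le r^2\le3$, so $|\epsilon|\le1/2$ and $\tau\ge\sqrt3/2$. Define

$$u_k=q_k(1+r^2)\,(|\rho_k|/r)^{1+\epsilon}.$$

On an accepted set $\prod_k|\rho_k|=r^n$. Therefore

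$$\Sigma\equiv\sum_{\rm accepted}\ \prod_ku_k=(1+r^2)^np,$$

and we must show that $\Sigma\le1/2$. We will use the inequality

$$q_k\big(1+|\rho_k|^2+2\lambda|\rho_k|\big)\ge u_k\big(1+\lambda\tau-\lambda^2/4\big),\qquad\lambda\in\mathbb R. \tag{15}$$

To prove it, write $|\rho_k|=re^t$, $H=e^{-\epsilon t}(\cosh t+\epsilon\sinh t)$ and $v=e^{-\epsilon t}-1$. The left side of Eq. (15) equals $u_k[H+\lambda\tau(1+v)]$. We have

$$\frac d{dt}\big(H-\tau^2v^2\big)=\tau^2e^{-\epsilon t}(\sinh t+2\epsilon v).$$

This has the sign of $t$, because $|2\epsilon v|\le e^{|t|/2}-1\le\sinh|t|$. Thus $H\ge1+\tau^2v^2$. Equation (15) follows from $\tau^2v^2+\lambda\tau v\ge-\lambda^2/4$.

*Counting accepted sets.* Let $\Gamma\le I$ be the $n\times n$ block of the left side of Eq. (2) on the 1-rails. Let $S_i$ be the sum of $u_k$ over the ports of qubit $i$. Equation (15) with $\lambda=0$ gives $\sum_iS_i\le\mathrm{Tr}\,\Gamma\le n$, so $\prod_iS_i\le1$.

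For each qubit choose a *leading* port with the largest $u_k$, and put $D_i=2u_{\rm lead}-S_i$. Suppose first that some $D_i\le0$. Each choice of the other $n-1$ ports has at most one accepted completion, whose weight is at most $S_i/2$. Hence $\Sigma\le\frac12\prod_iS_i\le\frac12$.

Suppose instead that all $D_i>0$. Split the weights of qubit $i$ into a mass $D_i$ on the leading port and a remainder. No port carries more than half of the remainder. Expand the product over qubits. By the argument just given, each term containing a remainder places at most half its weight on accepted sets. The only other term has weight $\prod_iD_i$ and sits on the set of leading ports.

If that set is not accepted, then again $\Sigma\le1/2$. If it is accepted, then

$$\Sigma\le\tfrac12\Big(\prod_iS_i+\prod_iD_i\Big)\le\tfrac12\big(\bar S^n+\bar D^n\big), \tag{16}$$

where bars denote averages over $i$.

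*The remaining case.* The leading ports now form a cycle. Since $n\ge3$, they couple $n$ distinct pairs of rails. Let $E$ be a Hermitian matrix with entries of unit modulus on these pairs and zeros elsewhere. Choose its phases so that each leading port contributes $2q_k|\rho_k|$ to $\mathrm{Tr}(E\Gamma)$. Every other port contributes at least $-2q_k|\rho_k|$.

Since $\|E\|\le2$, we have $I+\lambda E\ge0$ for $0\le\lambda\le1/2$. Thus $\mathrm{Tr}[(I+\lambda E)\Gamma]\le n$. Applying Eq. (15) with $\lambda$ to the leading ports and with $-\lambda$ to the others gives

$$\bar S\,(1-\lambda^2/4)+\lambda\tau\bar D\le1.$$

Put $\mu=\bar D/\bar S\in(0,1]$ and $\lambda=\mu/2$. Because $\tau/2-1/16>1/3$, we obtain $\bar S(1+\mu^2/3)\le1$. Equation (16) then yields

$$2\Sigma\le\frac{1+\mu^n}{(1+\mu^2/3)^n}\le\frac{1+\mu^2}{1+n\mu^2/3}\le1,$$

which completes the proof.

## IV. Non-Optimal Operation

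We return to the gate of Eq. (3). For a post-selected operation with Kraus operators $K_\nu$ we use the process fidelity

$$F=\frac{\sum_\nu|\mathrm{Tr}\,U^\dagger K_\nu|^2}{4\sum_\nu\mathrm{Tr}\,K_\nu^\dagger K_\nu}.$$

*Timing.* The photons must overlap at both 1/3 beamsplitters, and the phase between the two rails of each port must be stable. No phase relation is needed between pairs $A$ and $B$. One may therefore delay both $B$ ports by more than the coincidence window, and send the $A$ and $B$ beams through the same analysers onto the same multimode detectors. Ordinary coincidence counting then rejects the events with one photon in each pair.

*Beamsplitter ratios.* Suppose the four input beamsplitters send a fraction $\eta'$ to their weak outputs, and the two mixing beamsplitters have reflectivity $\eta<1/2$. Both pairs still give diagonal operators with the correct signs. Their moduli are $(f_0,f_1,f_1,f_2)$ for $A$, and the reverse for $B$, where

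$$f_0=\eta',\qquad f_1=\sqrt{\eta\eta'(1-\eta')},\qquad f_2=(1-\eta')(1-2\eta).$$

For $\eta=1/3+\delta$ and $\eta'=1/4+\delta'$, expansion to second order gives

$$F=\frac{(f_0+2f_1+f_2)^2}{4(f_0^2+2f_1^2+f_2^2)}\approx1-\frac12\Big(3\delta+\frac83\delta'\Big)^2-\Big(\frac94\delta\Big)^2. \tag{17}$$

Errors of 0.01 in both ratios cost at most about 0.2% in fidelity.

*Mode matching.* Let the photons' wavepackets have squared overlap $\xi$. Tracing out the wavepackets multiplies the interference between the direct and exchange terms by $\xi$. With $\Pi=|11\rangle\langle11|$, pair $A$ applies

$$\varrho\mapsto\tfrac1{16}\big[\xi\,U\varrho U^\dagger+(1-\xi)(\varrho+4\Pi\varrho\Pi)\big].$$

For pair $B$, the operators $I$ and $\Pi$ in the second term are replaced by $Z_\pi\otimes Z_\pi$ and $|00\rangle\langle00|$. Each pair, and their sum, has

$$F=\frac{1+\xi}{2(2-\xi)}. \tag{18}$$

In this model the 1/9 gate applies the same map as pair $A$, apart from its prefactor. The higher success probability therefore does not increase the process infidelity due to mode mismatch.

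## V. Conclusion

With two photons, passive linear optics and any number of output ports, the best coincidence-basis CNOT gate succeeds with probability exactly 1/8. Two pairs of ports suffice. Equation (6) gives the exact optimum for every controlled phase.

Extra ports also raise the ancilla-free Toffoli probability from about 1/57 to about 1/35, and Eq. (8) extends this to $n$ qubits. For $n\ge3$ we have proved optimality only among networks that mix the 1-rails alone. Whether a general network can exceed Eq. (8) remains open. Like the original gate, all of these gates rely on detecting their output photons, and are not heralded.

**Table I.** Optimal success probabilities of two-photon controlled-phase gates.

| $\varphi$ | Fixed ports [3] | Any number of ports, Eq. (6) |
|---|---|---|
| $\pi$ | 1/9 | 1/8 |
| $2\pi/3$ | 0.0858 | 0.1027 |
| $\pi/2$ | 0.0905 | 0.1069 |
| $\pi/4$ | 0.1334 | 0.1604 |
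| $\pi/8$ | 0.2099 | 0.2587 |

**Table II.** Success probabilities of ancilla-free $n$-qubit Toffoli gates. The fixed-port values are $|1+2^{1/n}e^{i\pi/n}|^{-2n}$.

| $n$ | Fixed ports [3,7] | Eq. (8) |
|---|---|---|
| 3 | 1/56.9 | 1/34.6 |
| 4 | 1/281 | 1/67.9 |
| 5 | 1/1273 | 1/134 |
| 6 | 1/5521 | 1/266 |
| large | $2^{-2n-1}$ | $2^{-n-2}$ |

## References

[1] T. C. Ralph, N. K. Langford, T. B. Bell and A. G. White, Phys. Rev. A **65**, 062324 (2002).

[2] H. F. Hofmann and S. Takeuchi, Phys. Rev. A **66**, 024308 (2002).

[3] K. Kieling, J. L. O'Brien and J. Eisert, "On photonic controlled phase gates", arXiv:0909.2057.

[4] K. Lemr, A. Černoch, J. Soubusta, K. Kieling, J. Eisert and M. Dušek, "Experimental implementation of the optimal linear-optical controlled phase gate", arXiv:1007.4797.

[5] J. Fiurášek, "Linear optics quantum Toffoli and Fredkin gates", arXiv:quant-ph/0602220.

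[6] T. C. Ralph, K. J. Resch and A. Gilchrist, "Efficient Toffoli gates using qudits", arXiv:0806.0654.

[7] G. de Gliniasty, P. Bagourd, S. Draux and B. Bourdoncle, "Simple rules for two-photon state preparation with linear optics", arXiv:2405.01395.

[8] T. B. Pittman, M. J. Fitch, B. C. Jacobs and J. D. Franson, Phys. Rev. A **68**, 032316 (2003).

[9] W.-Q. Liu and H.-R. Wei, "Linear optical universal quantum gates with higher success probabilities", arXiv:2208.06600.

[10] A. Baldazzi and L. Pavesi, "Universal multiport interferometers for post-selected multi-photon gates", arXiv:2408.02832.

[11] K. Lemr, K. Bartkiewicz and A. Černoch, "Scheme for a linear-optical controlled-phase gate with programmable phase shift", arXiv:1503.06187.

[12] W.-Q. Liu, H.-R. Wei and L.-C. Kwek, "Universal quantum multi-qubit entangling gates with auxiliary spaces", arXiv:2105.10631.

[13] M. Reck, A. Zeilinger, H. J. Bernstein and P. Bertani, Phys. Rev. Lett. **73**, 58 (1994).

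[14] R. A. Horn and C. R. Johnson, *Matrix Analysis* (Cambridge University Press, 1985), Sec. 7.8.
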